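\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\MM}{\mathcal M^g}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gl}{Gl}
\DeclareMathOperator{\Sl}{Sl}
\DeclareMathOperator{\PGl}{PGl}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\title{On Mereb's formula for the $E$-polynomials of\\ twisted $\Sl_n$-Character Varieties}
\author{Claude}
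\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Mereb's theorem that the twisted character varieties $\MM(\Sl_n)$ have polynomial count, including his explicit formula for their $E$-polynomials.

As in the original proof, a formula of Frobenius and Green's characters of $\Gl_n(\F_q)$ turn the number of points into a family of character sums. We collect these sums in the coefficient of $T^n$ of an Euler product. That product is a power series in $T^n$, so the coefficient can be read off from its logarithm, and what remains is one sum of roots of unity. Neither posets of set-partitions nor Hanlon's theorem are needed.

The same computation gives the number of points for every $q\equiv1 \pmod n$.
\end{abstract}

\section{Introduction}

This paper gives a simpler proof of the main theorem of Mereb's dissertation \cite{Mer} (see also the journal version \cite{Mer2}).

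Fix integers $n,g\ge1$ and a primitive $n$th root of unity $\zeta_n$. The variety $\MM(\Sl_n)$ is the affine GIT quotient, under conjugation by $\PGl_n(\C)$, of the space of solutions in $\Sl_n(\C)^{2g}$ of
\begin{equation}\label{e:eq}
[A_1,B_1]\cdots[A_g,B_g]=\zeta_nI_n .
\end{equation}
In terms of compactly supported mixed Hodge numbers, the $E$-polynomial of a complex variety $X$ is $E(x,y;X)=\sum(-1)^jh_c^{a,b;j}(X)x^ay^b$. We write $E(q;X)=E(\sqrt q,\sqrt q;X)$.

By a theorem of Katz, this polynomial can be found by counting points. For a prime power $q\equiv1\pmod n$ and an element $\zeta_n\in\F_q^\times$ of order $n$, let $N_n^g(q)$ be the number of solutions of \eqref{e:eq} in $\Sl_n(\F_q)^{2g}$, divided by $|\PGl_n(\F_q)|$. The task is to show that $N_n^g(q)$ is an explicit polynomial in $q$ whenever
\begin{equation}\label{e:good}
n\mid q-1\ \text{ if $n$ is odd},\qquad 2n\mid q-1\ \text{ if $n$ is even}.
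\end{equation}

Character theory expresses $N^g_n(q)$ through the following sums. The linear characters $\alpha\circ\det$ act by multiplication on the irreducible characters of $\Gl_n(\F_q)$. Put
\begin{equation}\label{e:Cdef}
C_\tau^t=\sum_{[\chi]}\frac{\chi(\zeta_nI_n)}{\chi(1)},
\end{equation}
where $[\chi]$ runs over the orbits of characters that have type $\tau$ and a stabilizer of order $t$. The difficulty of the theorem lies in evaluating \eqref{e:Cdef}.

\begin{thm}[Mereb]\label{t:main}
For all $n,g\ge1$ the variety $\MM(\Sl_n)$ has polynomial count, and
\begin{equation}\label{e:main}
E(q;\MM(\Sl_n))=\sum_{|\tau|=n}\ \sum_{t\mid n}
\left(q^{n^2/2}\,\frac{\HH_{\tau'}(q)}{q-1}\right)^{2g-2}t^{2g-1}\,C_\tau^t .
\end{equation}
The coefficients are the same for all $q$ satisfying \eqref{e:good}, namely
\begin{equation}\label{e:Cval}
C_\tau^t=\sum_{k\mid n/t}\frac{\mu(k)}k\,D_\tau^{tk},
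\qquad\text{where}\qquad
D_\tau^t:=\sum_{\substack{ef=t\\ (e,f)\ \mathrm{admissible\ for}\ \tau}}\mu(e)\,C^0_{\tau/(e,f)} .
\end{equation}
For these $q$ the right side of \eqref{e:main} equals $N^g_n(q)$.
\end{thm}

\begin{rem}
Here $\mu$ is the M\"obius function of the integers. Types, the hook polynomials $\HH_\tau$, admissible pairs, quotient types and the rational numbers $C^0_\tau$ are defined in Section \ref{s:comb}. The pair $(e,f)$ is called $(t_d,t_m)$ in \cite{Mer}.
\end{rem}

Condition \eqref{e:good} only serves to remove a sign. For $t\mid n$ let
\[
\eps_t=(-1)^{(t-1)(q-1)/t},\qquad O^{2g}(t)=\sum_{k\mid t}\mu(t/k)\,k^{2g}.
\]
Keeping track of this sign in the proof gives the following.

\begin{cor}\label{c:all}
For every prime power $q\equiv1\pmod n$,
\[
N_n^g(q)=\sum_{|\tau|=n}\ \sum_{t\mid n}\eps_t\,\frac{O^{2g}(t)}t\,D_\tau^t
\left(q^{n^2/2}\,\frac{\HH_{\tau'}(q)}{q-1}\right)^{2g-2}.
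\]
\end{cor}

\begin{rem}
Under \eqref{e:good} every $\eps_t$ is $1$, and this is Mereb's second formula for the $E$-polynomial. For the remaining $q$ he showed that $N_n^g$ is a quasi-polynomial, and he computed it for $n=2$.
\end{rem}

The strategy of counting points is that of Hausel and Rodriguez-Villegas \cite{HRV}, who treated $\Gl_n$. Our reduction to the sums \eqref{e:Cdef} follows \cite{Mer}. To evaluate those sums, \cite[Chapters 5 and 6]{Mer} proves three vanishing lemmas, passes to ordered tuples of characters, and inverts over their degrees. It then inverts over the poset of set-partitions fixed by a permutation, which requires Hanlon's theorem \cite{Han} and a divisibility analysis of the orders of certain subgroups. The later works \cite{AM,Amo} assume a regular semisimple monodromy, so they do not cover \eqref{e:eq}.

We replace this whole evaluation by one observation. The generating series of the relevant sums over multi-partitions of \emph{all} sizes is an Euler product, and it involves only powers of $T^n$. It therefore has the same coefficient of $T^n$ as its logarithm. In the logarithm each Frobenius orbit appears alone, so there is no condition that several orbits be distinct; that condition is what brought in the set-partitions. We do not use the $\Gl_n$ computation of \cite{HRV}, which is reproved as the case $t=1$ of Proposition \ref{p:S}.

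Several ingredients have precedents. Twisting by a character of $\F_q^\times$ to force vanishing is the device of \cite[\S6.2]{Mer}, and our integer $r$ is Mereb's ``newdegree''. Products over Frobenius orbits and their logarithms are standard in untwisted counts \cite{HRV,HLRV}. Using $t$th powers to describe data fixed by scalars, and twisting such products by a character of the determinant, are familiar from the enumeration of conjugacy classes and matrices \cite{Wall,Bri}. The numbers $C_\tau^0$ were recognized in \cite{HRV} as coefficients of a plethystic logarithm, and the link between genericity and logarithms recurs in \cite{Mel,Sco}. Lemma \ref{l:key} is a variation on the count of irreducible polynomials with prescribed norm \cite{Car}.

Section \ref{s:prelim} fixes notation and states the results we quote from Representation Theory. Section \ref{s:charvar} relates $N_n^g$ to the $E$-polynomial. Section \ref{s:two} treats $n=2$ by hand and is not used afterwards. Section \ref{s:epoly} contains the proof, apart from one sum of roots of unity that is computed in Section \ref{s:sum}.

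\section{Preliminaries}\label{s:prelim}

\subsection{Combinatorics}\label{s:comb}

\begin{defn}
A \emph{type} is a finitely supported family $\tau=(m_{d,\lambda})$ of nonnegative integers, indexed by the integers $d\ge1$ and the nonempty partitions $\lambda$. Its size is $|\tau|=\sum m_{d,\lambda}\,d\,|\lambda|$. Replacing each $\lambda$ by its conjugate $\lambda'$ gives the type $\tau'$. With $h(\square)$ denoting hook length, put
\[
\HH_\lambda(q)=q^{-\frac12\sum_i(\lambda_i')^2}\prod_{\square\in\lambda}\bigl(1-q^{h(\square)}\bigr),
\qquad
\HH_\tau(q)=\prod_{d,\lambda}\HH_\lambda(q^d)^{m_{d,\lambda}} .
\]
For $|\tau|=n$ we abbreviate $P_\tau(q)=q^{n^2/2}\HH_{\tau'}(q)/(q-1)$.
\end{defn}

\begin{rem}\label{r:poly}
We have $P_\tau\in\Z[q]$. Indeed, the parts $\lambda_i$, each repeated $d\,m_{d,\lambda}$ times, add up to $n$. So the exponent $\frac12\bigl(n^2-\sum d\,m_{d,\lambda}\lambda_i^2\bigr)$ of $q$ is a nonnegative integer, and any one hook factor cancels the denominator.
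\end{rem}

\begin{defn}
A nonzero type $\tau$ is \emph{pure of degree $d$} if $m_{d',\lambda}=0$ for all $d'\ne d$. In that case, with $m=\sum_\lambda m_{d,\lambda}$, set
\[
C_\tau^0=\frac{\mu(d)}d\,(-1)^{m-1}\frac{(m-1)!}{\prod_\lambda m_{d,\lambda}!}.
\]
A pair $(e,f)$ of positive integers is \emph{admissible} for $\tau$ if $e\mid d$, $f$ divides every $m_{d,\lambda}$, and $\gcd(d/e,ef)=1$. The \emph{quotient type} $\tau/(e,f)$ is then the pure type of degree $d/e$ with multiplicities $m_{d,\lambda}/f$. A type that is not pure has no admissible pairs.
\end{defn}

\begin{notation}
Let $q\equiv1\pmod n$ be a prime power. Write $U_k\subset\C^\times$ for the group of $k$th roots of unity and $\Gamma_j=U_{q^j-1}$. Then $\Gamma=\bigcup_j\Gamma_j$ is the group of roots of unity of order prime to $q$. The orbits of $\gamma\mapsto\gamma^q$ on $\Gamma$ are called \emph{Frobenius orbits}, and $\deg\gamma$ is the size of the orbit of $\gamma$. Thus $\gamma\in\Gamma_j$ if and only if $\deg\gamma$ divides $j$.
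\end{notation}

\begin{defn}
A \emph{multi-partition} is a finitely supported function $\Lambda$ from $\Gamma$ to partitions that is constant on Frobenius orbits. In its type $\tau(\Lambda)$, the entry $m_{d,\lambda}$ counts the orbits of size $d$ on which $\Lambda$ takes the value $\lambda$. We put
\[
|\Lambda|=\sum_{\gamma\in\Gamma}|\Lambda(\gamma)|,
\qquad
\omega(\Lambda)=\Bigl(\prod_{\gamma\in\Gamma}\gamma^{|\Lambda(\gamma)|}\Bigr)^{(q-1)/n}.
\]
The exponent is $(q-1)/n$ for our fixed $n$, whatever the size of $\Lambda$.
\end{defn}

The group $\Gamma_1$ acts on multi-partitions by $(\alpha\Lambda)(\gamma)=\Lambda(\alpha^{-1}\gamma)$. This action preserves types, and
\begin{equation}\label{e:twist}
\omega(\alpha\Lambda)=\bigl(\alpha^{(q-1)/n}\bigr)^{|\Lambda|}\,\omega(\Lambda).
\end{equation}
If the stabilizer of $\Lambda$ is $U_t$, then $\Lambda$ is constant on the cosets of $U_t$, so $t$ divides $|\Lambda|$.

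\subsection{Representation Theory}

We quote three classical results.

\begin{thm}[Frobenius; see {\cite[\S2.3]{HRV}}]\label{t:frob}
For an element $z$ of a finite group $H$, the equation $[x_1,y_1]\cdots[x_g,y_g]=z$ has
$\sum_{\theta\in\Irr(H)}\bigl(|H|/\theta(1)\bigr)^{2g-1}\theta(z)$
solutions in $H^{2g}$.
\end{thm}

\begin{thm}[Clifford Theory; see {\cite[Theorem 1]{KG}}]\label{t:cliff}
Let $H$ be a normal subgroup of a finite group $G$ with $G/H$ cyclic, and let $\Hom(G/H,\C^\times)$ act on $\Irr(G)$ by multiplication. If the stabilizer of $\chi$ has order $t$, then $\chi|_H$ is a sum of $t$ distinct irreducible characters of equal degree. Every irreducible character of $H$ arises in this way from exactly one orbit.
\end{thm}

\begin{thm}[Green \cite{Green}; see {\cite[IV.6]{Mac}}, and {\cite[p.~133]{KG}} for (c)]\label{t:green}
There are a bijection $\Lambda\mapsto\chi_\Lambda$ from the multi-partitions of size $n$ to $\Irr(\Gl_n(\F_q))$ and an identification $\Gamma_1=\Hom(\F_q^\times,\C^\times)$ such that
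\begin{itemize}
\item[(a)] $|\Sl_n(\F_q)|/\chi_\Lambda(1)=\pm P_{\tau(\Lambda)}(q)$;
\item[(b)] $\chi_\Lambda(\zeta_nI_n)=\omega(\Lambda)\,\chi_\Lambda(1)$;
\item[(c)] $(\alpha\circ\det)\,\chi_\Lambda=\chi_{\alpha\Lambda}$ for all $\alpha\in\Gamma_1$.
\end{itemize}
\end{thm}

\begin{rem}
The references use $\varinjlim\Hom(\F_{q^j}^\times,\C^\times)$ in place of $\Gamma$, and state (b) by saying that $\chi_\Lambda$ has central character $\prod\gamma^{|\Lambda(\gamma)|}$. That colimit is a directed union of cyclic groups of orders $q^j-1$, so it is isomorphic to $\Gamma$. Under any isomorphism, evaluation at $\zeta_n$ becomes a surjection $\Gamma_1\to U_n$. It therefore has the form $\alpha\mapsto\alpha^{u(q-1)/n}$ with $u\in(\Z/n\Z)^\times$. Composing the isomorphism with the power map given by a lift of $u$ to $\widehat\Z^\times$, we may take $u=1$. This is the normalization used above.
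\end{rem}

The type of $\chi_\Lambda$ is by definition $\tau(\Lambda)$. So the sum \eqref{e:Cdef} is the sum of $\omega(\Lambda)$ over representatives of the $\Gamma_1$-orbits of type $\tau$ with stabilizer $U_t$. By \eqref{e:twist} the choice of representatives does not matter.

\section{The $E$-polynomial and the Number of Points}\label{s:charvar}

\subsection{Katz's Theorem}

A complex variety $X$ has \emph{polynomial count}, with counting polynomial $P$, if it has a separated model $\mathfrak X$ of finite type over a finitely generated ring $R\subset\C$ such that $\#\mathfrak X(\F_q)=P(q)$ for every homomorphism $R\to\F_q$.

\begin{thm}[Katz {\cite[Appendix]{HRV}}]\label{t:katz}
In this situation $E(x,y;X)=P(xy)$.
\end{thm}

\begin{rem}\label{r:int}
A counting polynomial $P=\sum a_iq^i\in\Q[q]$ always lies in $\Z[q]$. Indeed, the zeta function of a fiber of $\mathfrak X$ over $\F_q$ is $\prod_i(1-q^iT)^{-a_i}$, and it is a rational function \cite{Dw}.
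\end{rem}

\subsection{Spreading out}

The following argument is standard; compare \cite[\S2.2]{HRV} and \cite[Chapter 3]{Mer}. Let $R=\Z[e^{\pi i/n},1/n]$, let $\mathfrak U\subset\Sl_{n,R}^{2g}$ be the closed subscheme defined by \eqref{e:eq}, and let $\mathfrak M=\Spec R[\mathfrak U]^{\PGl_n}$.

\begin{prop}\label{p:spread}
The scheme $\mathfrak M$ is a model of $\MM(\Sl_n)$ of finite type over $R$. For every homomorphism $R\to\F_q$, the number $q$ satisfies \eqref{e:good} and $\#\mathfrak M(\F_q)=N_n^g(q)$.
\end{prop}

\begin{proof}
We use three facts from \cite[Lemma 2 and Theorem 3]{Sesh}. The quotient $\mathfrak M$ is of finite type; its formation commutes with the flat extension $R\subset\C$; and its points over an algebraically closed field are the closed orbits in $\mathfrak U$ over that field. The first assertion follows.

Given $R\to\F_q$, the characteristic does not divide $n$, so $\zeta_n$ keeps its order. When $n$ is even the characteristic is odd, and $e^{\pi i/n}$ keeps its order too. This gives \eqref{e:good}.

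If a solution of \eqref{e:eq} over $\overline\F_q$ preserves a subspace $K$, taking determinants on $K$ gives $\zeta_n^{\dim K}=1$. So every solution is irreducible, and $\PGl_n(\overline\F_q)$ acts freely by Schur's Lemma. The orbits all have the same dimension, so they are closed. Hence $\mathfrak M(\F_q)$ is the set of Frobenius-stable orbits. By Lang's theorem \cite{Lang}, a homogeneous space of a connected group over $\F_q$ has a rational point. By freeness, each stable orbit then has exactly $|\PGl_n(\F_q)|$ rational points.
\end{proof}

\section{The Case $n=2$}\label{s:two}

This example shows where $t$th powers and the sign $\eps_t$ come from. Let $q$ be odd and $\eps=(-1)^{(q-1)/2}$. There are four types of size $2$: the type $\tau_1$ with $m_{1,(1)}=2$, the type $\tau_2$ with $m_{2,(1)}=1$, and two types supported at a single point of $\Gamma_1$. Each of the last two forms one free orbit, on which $\omega=1$.

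A multi-partition of size $2$ fixed by $-1$ is supported on the two square roots of some $b\in\Gamma_1$. Their product is $-b$, so $\omega=\eps\, b^{(q-1)/2}$. The squares $b$ in $\Gamma_1$ give one orbit of type $\tau_1$, and the non-squares give one orbit of type $\tau_2$. Hence $C^2_{\tau_1}=\eps$ and $C^2_{\tau_2}=-\eps$.

The sums of $\omega$ over all multi-partitions of types $\tau_1$ and $\tau_2$ are, respectively,
\[
\frac12\sum_{\substack{a,b\in\Gamma_1\\ a\ne b}}(ab)^{(q-1)/2}=-\frac{q-1}2,
\qquad
\frac12\sum_{\gamma\in\Gamma_2\setminus\Gamma_1}\gamma^{(q^2-1)/2}=-\frac{q-1}2 .
\]
Each of them equals $(q-1)(C^1_\tau+\frac12C^2_\tau)$, so $C^1_{\tau_1}=-(1+\eps)/2$ and $C^1_{\tau_2}=-(1-\eps)/2$. For $\eps=1$ these values agree with \eqref{e:Cval}, and \eqref{e:main} becomes
\[
(q^3-q)^{2g-2}+(q^2-1)^{2g-2}+(2^{2g-1}-1)(q^2-q)^{2g-2}-2^{2g-1}(q^2+q)^{2g-2}.
\]
This is the polynomial obtained in \cite[Chapter 4]{Mer} from the character table of $\Sl_2(\F_q)$.

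\section{The $E$-polynomial of $\MM(\Sl_n)$}\label{s:epoly}

In this section $q$ is any prime power with $q\equiv1\pmod n$.

\subsection{First Reduction: From solutions to fixed multi-partitions}

Let $H=\Sl_n(\F_q)$, which has the same order as $\PGl_n(\F_q)$. Apply Theorem \ref{t:frob} with $z=\zeta_nI_n$, divide by $|H|$, and group the characters of $H$ as in Theorem \ref{t:cliff}. By Theorem \ref{t:green}, the orbit of a multi-partition $\Lambda$ of type $\tau$ with stabilizer $U_t$ contributes
\[
\frac1{|H|}\left(\frac{t\,|H|}{\chi_\Lambda(1)}\right)^{2g-1}\chi_\Lambda(z)
=P_\tau(q)^{2g-2}\,t^{2g-1}\,\omega(\Lambda).
\]
Therefore
\begin{equation}\label{e:N}
N_n^g(q)=\sum_{|\tau|=n}\ \sum_{t\mid n}P_\tau(q)^{2g-2}\,t^{2g-1}\,C_\tau^t .
\end{equation}

For $t\mid n$ let $S_\tau^t$ be the sum of $\omega(\Lambda)$ over all $\Lambda$ of type $\tau$ that are fixed by $U_t$. An orbit with stabilizer $U_{tk}$ has $(q-1)/(tk)$ elements, so $S_\tau^t=\sum_{k\mid n/t}\frac{q-1}{tk}C_\tau^{tk}$. M\"obius inversion gives
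\begin{equation}\label{e:CS}
C_\tau^t=\frac t{q-1}\sum_{k\mid n/t}\mu(k)\,S_\tau^{tk}.
\end{equation}
We now fix a divisor $t$ of $n$ and compute $S_\tau^t$.

\subsection{Second Reduction: From fixed multi-partitions to a product}

Take indeterminates $x_{d,\lambda}$ and write $x^\tau=\prod x_{d,\lambda}^{m_{d,\lambda}}$. Summing over multi-partitions of all sizes, define
\[
Z(T)=\sum_{\Lambda\text{ fixed by }U_t}\omega(\Lambda)\,x^{\tau(\Lambda)}\,T^{|\Lambda|}\ \in\ \C[x_{d,\lambda}][[T]].
\]
The coefficient of $T^n$ is $[T^n]Z=\sum_{|\tau|=n}S_\tau^t\,x^\tau$.

The map $\gamma\mapsto\gamma^t$ sends $\Gamma$ onto itself, has kernel $U_t$ and commutes with Frobenius. For a Frobenius orbit $B$ let $\widetilde B=\{\gamma:\gamma^t\in B\}$. The multi-partitions fixed by $U_t$ are then exactly the finitely supported functions that are constant on every $\widetilde B$.

Let $B$ have size $r$, pick $b\in B$, and let $e$ be the order of $\eta=b^{(q^r-1)/t}\in U_t$. Since $\eta^q=\eta$, the element $\eta$ does not depend on the choice of $b$. We need two facts about the $rt$ elements of $\widetilde B$.

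\emph{Their degrees.} If $\gamma^t=b$, then $r$ divides $\deg\gamma$. Also $\gamma^{q^r}=\eta\gamma$, so $\gamma^{q^{ri}}=\eta^i\gamma$ for all $i\ge0$. Hence $\deg\gamma=re$, and $\widetilde B$ consists of $t/e$ Frobenius orbits of size $re$.

\emph{Their product.} The $t$th roots of $b$ have product $(-1)^{t-1}b$, and the elements of $B$ have product $b^{(q^r-1)/(q-1)}$. Hence
\begin{equation}\label{e:w}
w_B:=\Bigl(\prod_{\gamma\in\widetilde B}\gamma\Bigr)^{(q-1)/n}=(-1)^{(t-1)r(q-1)/n}\;b^{(q^r-1)/n}.
\end{equation}

The values of $\Lambda$ on the different sets $\widetilde B$ are chosen independently, so
\begin{equation}\label{e:prod}
Z(T)=\prod_BF_{r,e}\bigl(w_BT^{rt}\bigr),
\qquad
F_{r,e}(X):=1+\sum_{\lambda\ne\varnothing}x_{re,\lambda}^{t/e}\,X^{|\lambda|},
\end{equation}
where $r$ and $e$ are the integers attached to $B$. The product converges formally because there are finitely many orbits of each size.

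\subsection{Third Reduction: From the product to its logarithm}

Let $\alpha$ generate $\Gamma_1$. The map $\Lambda\mapsto\alpha\Lambda$ permutes the multi-partitions fixed by $U_t$ and preserves their types. By \eqref{e:twist} we get $Z(T)=Z(\alpha^{(q-1)/n}T)$. Since $\alpha^{(q-1)/n}$ has order $n$, the series $Z$ involves only powers of $T^n$. Its constant term is $1$, so $\log Z\equiv Z-1\pmod{T^{2n}}$. In particular
\begin{equation}\label{e:log}
[T^n]\,Z=[T^n]\,\log Z .
\end{equation}

By \eqref{e:prod}, $\log Z=\sum_B\log F_{r,e}(w_BT^{rt})$. An orbit $B$ contributes to the coefficient of $T^n$ only if $rt\mid n$. Its contribution is then $w_B^{n/(rt)}\,[X^{n/(rt)}]\log F_{r,e}$, and \eqref{e:w} gives
\[
w_B^{n/(rt)}=\eps_t\,b^{(q^r-1)/(rt)}
\]
for each of the $r$ elements $b$ of $B$. So \eqref{e:log} reads
\begin{equation}\label{e:SW}
\sum_{|\tau|=n}S_\tau^t\,x^\tau=\eps_t\sum_{r\mid n/t}\ \sum_{e\mid t}\frac{W(r,e)}r\,[X^{n/(rt)}]\log F_{r,e}(X),
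\end{equation}
where $W(r,e)$ is the sum of $b^{(q^r-1)/(rt)}$ over all $b\in\Gamma$ of degree $r$ for which $b^{(q^r-1)/t}$ has order $e$.

\subsection{Collecting the coefficients}

The following lemma is proved in Section \ref{s:sum}.

\begin{lem}\label{l:key}
If $rt\mid q-1$ and $e\mid t$, then
\[
W(r,e)=\begin{cases}\mu(r)\,\mu(e)\,\dfrac{q-1}t&\text{if }\gcd(r,t)=1,\\[6pt] 0&\text{otherwise.}\end{cases}
\]
\end{lem}

\begin{prop}\label{p:S}
For every type $\tau$ of size $n$ and every $t\mid n$, we have $S_\tau^t=\eps_t\,\dfrac{q-1}t\,D_\tau^t$.
\end{prop}

\begin{proof}
Put $f=t/e$. The series for $\log(1+y)$ and the multinomial theorem give
\[
[X^{n/(rt)}]\log F_{r,e}=\sum_{(m_\lambda)}(-1)^{m-1}\frac{(m-1)!}{\prod_\lambda m_\lambda!}\prod_\lambda x_{re,\lambda}^{fm_\lambda},
\]
where $(m_\lambda)$ runs over the families with $\sum m_\lambda|\lambda|=n/(rt)$, and $m=\sum m_\lambda$. The monomial shown is $x^\tau$ for the pure type $\tau$ of degree $re$ with multiplicities $fm_\lambda$. By Lemma \ref{l:key} it contributes to \eqref{e:SW} only if $\gcd(r,t)=1$, which says exactly that $(e,f)$ is admissible for $\tau$. In that case its coefficient is
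\[
\eps_t\,\frac{q-1}t\,\mu(e)\cdot\frac{\mu(r)}r(-1)^{m-1}\frac{(m-1)!}{\prod_\lambda m_\lambda!}
=\eps_t\,\frac{q-1}t\,\mu(e)\,C^0_{\tau/(e,f)}.
\]
Conversely, a type $\tau$ of size $n$ and an admissible pair with $ef=t$ come from exactly one choice of $r$ and $(m_\lambda)$. Summing over these pairs gives the claim.
\end{proof}

\subsection{Proof of the Main Statements}

\begin{proof}[Proof of Theorem \ref{t:main}]
Proposition \ref{p:S} and \eqref{e:CS} give, for every $q\equiv1\pmod n$,
\begin{equation}\label{e:Csign}
C_\tau^t=\sum_{k\mid n/t}\eps_{tk}\,\frac{\mu(k)}k\,D_\tau^{tk}.
\end{equation}
Assume \eqref{e:good}. Each divisor $u$ of $n$ is then odd or satisfies $2u\mid q-1$, so $\eps_u=1$. This proves \eqref{e:Cval}.

The numbers $D^u_\tau$ are rational and do not involve $q$. By \eqref{e:N} and Remark \ref{r:poly}, $N_n^g(q)$ is therefore the value at $q$ of one polynomial in $\Q[q]$, the right side of \eqref{e:main}. By Proposition \ref{p:spread} this is a counting polynomial for $\MM(\Sl_n)$. It has integer coefficients by Remark \ref{r:int}, and it is the $E$-polynomial by Theorem \ref{t:katz}.
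\end{proof}

\begin{proof}[Proof of Corollary \ref{c:all}]
Substitute \eqref{e:Csign} in \eqref{e:N} and put $u=tk$. The coefficient of $\eps_uD_\tau^uP_\tau(q)^{2g-2}$ is $\sum_{tk=u}t^{2g-1}\mu(k)/k=O^{2g}(u)/u$.
\end{proof}

\section{The Remaining Sum}\label{s:sum}

\begin{proof}[Proof of Lemma \ref{l:key}]
For a root of unity $\xi$, let $\psi(\xi)=\xi$ if $\xi^r$ has order $e$, and $\psi(\xi)=0$ otherwise. Write $\phi(b)=b^{(q^r-1)/(rt)}$. By M\"obius inversion,
\[
W(r,e)=\sum_{\deg b=r}\psi(\phi(b))=\sum_{j\mid r}\mu(r/j)\sum_{b\in\Gamma_j}\psi(\phi(b)).
\]
For $j\mid r$ and $b\in\Gamma_j$ we have $b^{1+q+\dots+q^{r-1}}=\bigl(b^{1+q+\dots+q^{j-1}}\bigr)^{r/j}$. Raising this to the integer power $(q-1)/(rt)$ gives $\phi(b)=b^{(q^j-1)/(jt)}$. So $\phi$ restricts to a homomorphism of $\Gamma_j$ onto $U_{jt}$, and
\[
W(r,e)=\sum_{j\mid r}\mu(r/j)\,\frac{q^j-1}{jt}\sum_{\xi\in U_{jt}}\psi(\xi).
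\]

Now $\psi(\rho\xi)=\rho\,\psi(\xi)$ for every $\rho\in U_r$. Hence the inner sum vanishes unless $U_r\cap U_{jt}$ is trivial. Since $j\mid r$, this forces $j=1$ and $\gcd(r,t)=1$.

In that case $\xi$ and $\xi^r$ have the same order for all $\xi\in U_t$. The inner sum is then the sum of the primitive $e$th roots of unity, which is $\mu(e)$.
\end{proof}

\end{document}
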